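# Chaotic Synchronization Through a Noisy Channel: The Exact Cost in Precision and Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic systems can be synchronized through a noisy channel whose capacity exceeds the rate at which the drive produces information. Does this remain true when the drive is itself noisy? How much precision or delay must be given up for a prescribed reliability? We answer these questions for maps of any dimension, hyperbolic or not, with dynamical noise of small amplitude $\delta$ and a discrete memoryless channel without feedback. An error of order $\delta$ is attainable if the capacity exceeds the sum $\Lambda$ of the positive Lyapunov exponents, and unattainable if it is smaller. Outside an arbitrarily small fraction of times and drive trajectories, the optimal probability of failure decays with the delay $d$ as $e^{-E(\Lambda)d}$. Here $E$ is the reliability function of the channel, and the exponent is exact above its critical rate. With a single positive Lyapunov exponent $\lambda_1$, the optimal probability of an error above $G\delta$ is $\exp[-E(\Lambda)(d+\lambda_1^{-1}\ln G)]$ to exponential order. For hyperbolic attractors and a binary symmetric channel we also find the law by which the necessary delay diverges at the threshold.

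## I. Introduction

To synchronize a response system with a chaotic drive, it is enough to send the information from which the drive signal can be rebuilt [1,2]. Dmitriev, Kassian, Khilinsky and Hasler [2] argued that arbitrarily precise synchronization is therefore possible once the channel capacity exceeds the Kolmogorov entropy. They supported this numerically for the Lozi map

$$f(x',x'')=(\alpha-1-\alpha|x'|+x'',\ \beta x')\tag{1}$$

and the Hénon map

$$f(x',x'')=(1-\alpha x'^2+x'',\ \beta x').\tag{2}$$

They identified delay as the cost and noted that it diverges at the threshold, but gave no law for it.

Later work went in three directions.

- For deterministic drives, the necessary rates were related to topological and metric entropy [3–5]. Kawan and Yüksel [5] showed that such a drive can be tracked through a noisy channel, whereas tracking a noisy drive with arbitrarily small error generally needs infinite capacity. An encoder that knows a deterministic drive exactly can send its future, so delay is not a real constraint there (see [6] on anticipation).
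- Matveev and Pogromsky [7] required an error proportional to the initial uncertainty on every orbit, over a noiseless channel. The resulting rate, the restoration entropy, is set by the most unstable invariant measure and usually exceeds even the topological entropy [8].
- For linear plants, noisy channels were treated in [9], and Sahai and Mitter [10] related the estimation error to error exponents with delay. For nonlinear observers over erasure channels, necessary conditions in terms of Lyapunov exponents were found in [11].

Here the drive is nonlinear and noisy, the channel is noisy, and there is no feedback. We determine the threshold and prove matching upper and lower bounds on the error exponent above it. To our knowledge, no such exponent was known for nonlinear chaotic drives.

Several tools are borrowed. The covering estimate is the one behind Ruelle's inequality and restoration entropy [7,12]. The random tree code is classical [13], and its use with a buffer follows [14]. The converse adapts the genie argument of Pinsker and Sahai [15,16], with the type-dependent test channel of Palaiyanur and Sahai [17]. The new step in the converse is to extract from the noise of a non-uniformly hyperbolic drive a stream of messages with rate $\Lambda$ and definite deadlines. A scheme that meets the resulting bound is then built without Markov or generating partitions.

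## II. Restrictions from Information Theory on Precision and Delay

**Model.** The drive is

$$x_{n+1}=f(x_n)+\delta\xi_{n+1},\qquad x_n\in\mathbb R^m .\tag{3}$$

We make three assumptions.

- **(A1)** The map $f$ has Lipschitz constant $L\ge2$ and is $C^1$ outside a closed set $S$.
- **(A2)** The $\xi_n$ are i.i.d., independent of $x_0$, with $|\xi_n|\le1$ and density at most $\rho$. The drive is stationary, and its marginal law $\mu_\delta$ is supported in a fixed compact set $X$.
- **(A3)** As $\delta\to0$, possibly along a sequence, $\mu_\delta$ converges weakly to an ergodic measure $\mu$ of $f$ with $\mu(S)=0$ and a positive Lyapunov exponent.

Only the values of $f$ near $X$ matter. Write $\sigma_1\ge\dots\ge\sigma_m$ for singular values. By the Oseledets theorem, $n^{-1}\ln\sigma_i(Df^n)\to\lambda_i$ almost everywhere. Put

$$\Lambda_\nu=\lambda_1+\dots+\lambda_\nu,\qquad \Lambda=\sum_i\lambda_i^+ .$$

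For an SRB measure of a $C^2$ diffeomorphism, $\Lambda$ is the Kolmogorov entropy. Information is measured in nats.

The channel $W$ is memoryless, has finite alphabets and capacity $C$, and is used once per iteration. Its random coding and sphere-packing exponents are [18,19]

$$E_r(R)=\max_{0\le t\le1}\max_P\Big\{-tR-\ln\sum_y\Big[\sum_uP(u)W(y|u)^{\frac1{1+t}}\Big]^{1+t}\Big\},$$

$$E_{sp}(R)=\max_P\ \min_{V:\,I(P,V)\le R}\mathrm{KL}(V\|W|P).$$

The function $E_r$ is continuous, and positive for $R<C$. Above the critical rate $R_{cr}$ the two exponents coincide, and we write $E(R)$ for their common value.

In a *scheme with delay $d$*, the channel input $u_n$ is a function of $x_0,\dots,x_n$. The response $\hat x_n$ is a function of the channel outputs $y_0,\dots,y_{n+d}$. For a gain $G\ge1$, the failure probability on a given drive trajectory is

$$p_n=\Pr\big(|\hat x_n-x_n|>G\delta\ \big|\ x_0,x_1,\dots\big).$$

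The *outage* at level $p$ and the *mean failure probability* are

$$\Omega(p)=\limsup_{N\to\infty}\frac1N\sum_{n<N}\Pr(p_n>p),\qquad \bar p=\limsup_{N\to\infty}\frac1N\sum_{n<N}\mathbb E\,p_n .$$

They satisfy

$$p\,\Omega(p)\le\bar p\le p+\Omega(p).\tag{4}$$

**Main results.**

**Theorem 1.** *Let $C>\Lambda$, $0<E<E_r(\Lambda)$ and $\eta>0$. There are $G_0$ and $\delta_0$ such that, for all $\delta<\delta_0$, $G\ge G_0$ and $d\ge0$, some deterministic time-periodic scheme has*

$$\Omega\big(\exp[-E(d+\lambda_1^{-1}\ln G)]\big)\le\eta .$$

**Theorem 2.** *(i) Let $\lambda_\nu>0$, $0\le R<\Lambda_\nu$ and $E>E_{sp}(R)$. There are $c>0$ and $G_0$ such that, for all $G\ge G_0$, $\delta<\delta_0(G)$ and $d\ge0$, every scheme has*

$$\Omega\big(\exp[-E(d+\lambda_\nu^{-1}\ln G)]\big)\ge c .$$

*(ii) If $C<\Lambda$, there is $c>0$ such that $\Omega(c)\ge c$ for every $G$, all $\delta<\delta_0(G)$, every $d$ and every scheme.*

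Take $\nu$ to be the number of positive exponents and let $R\uparrow\Lambda$. Since $p_n$ decreases with $G$, the theorems and (4) give the following.

**Corollary.**

*(a) If $C>\Lambda$, then $\bar p$ can be made arbitrarily small at zero delay, with a gain independent of $\delta$. If $C<\Lambda$, this is impossible at any delay.*

*(b) Let $R_{cr}<\Lambda<C$. Call $E$ attainable if, for every $\eta>0$, there is $G$ such that $\Omega(e^{-Ed})\le\eta$ can be achieved for all small $\delta$ and large $d$. The supremum of attainable exponents is $E(\Lambda)$.*

*(c) Suppose in addition that all positive exponents are equal, for instance that there is only one. Then the two theorems match in both $G$ and $d$. As $\delta\to0$ and then $G\to\infty$, the best level attainable with vanishing outage is, to exponential order,*

$$p=\exp\big[-E(\Lambda)\,(d+\lambda_1^{-1}\ln G)\big].\tag{5}$$

In case (c), one sample of delay is worth a factor $e^{\lambda_1}$ in precision, whatever the channel. At zero delay, (5) is the power law $G^{-E(\Lambda)/\lambda_1}$.

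**Information production.** The set $S_n=\bigcup_{j<n}f^{-j}S$ is closed and $\mu$-null. Outside it, define

$$\varphi_n(x)=\sum_i\ln^+\sigma_i(Df^n(x)).$$

Then $0\le\varphi_n\le mn\ln L$, and $\varphi_n/n\to\Lambda$ in $L^1(\mu)$. The noise accumulated over $n$ steps is described by

$$\Gamma_n(x)=\sum_{j=0}^nA_jA_j^{\mathsf T},\qquad A_j=Df^{n-j}(f^jx).$$

Let $\gamma_1\ge\dots\ge\gamma_m$ be the eigenvalues of this matrix.

**Lemma.** *For each $i$, $(2n)^{-1}\ln\gamma_i(\Gamma_n)\to\lambda_i^+$ in $L^1(\mu)$.*

*Proof.* We have $\Gamma_n\ge I$ and $\Gamma_n\ge A_0A_0^{\mathsf T}$. Hence the negative part of $(2n)^{-1}\ln\gamma_i-\lambda_i^+$ tends to zero almost everywhere and boundedly. It therefore suffices to prove

$$\limsup_{n\to\infty} \frac1n\int\ln\det\Gamma_n\,d\mu\le2\Lambda .$$

Fix $T$, and put $A=Df^T(f^nx)$ and $M_n=I+L^{-2T}\Gamma_n$. Since $\Gamma_{n+T}\le A\Gamma_nA^{\mathsf T}+L^{2T}I$, we get $M_{n+T}\le2I+AM_nA^{\mathsf T}$. Using $M_n\ge I$,

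$$\det M_{n+T}\le\det\big(2I+M_n^{1/2}A^{\mathsf T}AM_n^{1/2}\big)\le\det M_n\,\det(2I+A^{\mathsf T}A)\le3^me^{2\varphi_T(f^nx)}\det M_n .$$

Iterating and integrating bounds the upper limit by $T^{-1}(m\ln3+2\int\varphi_T\,d\mu)$. Let $T\to\infty$. ∎

**Proof of Theorem 2.** Choose $R_1\in(R,\Lambda_\nu)$ and put $c=(1-R/R_1)/4$. Choose $\theta>0$ with $(1+3\theta)(E_{sp}(R)+\theta)<E$. Define

$$D=d+\lambda_\nu^{-1}\ln G,\quad s=\lceil\lambda_\nu^{-1}\ln G\rceil,\quad T=\lceil\theta s\rceil,\quad\tau=s+T,\quad H=\Big\lceil\frac{\tau+d+1}T\Big\rceil .$$

For large $G$ and all $d$, we have $HT\le(1+3\theta)D$.

*Step 1. A successful response locates an earlier noise sample.* Let $\mathcal O$ be the open set of points $a\notin S_\tau$ at which

$$2^m(s+5)^{\nu/2}\prod_{i\le\nu}\sqrt{\gamma_i(\Gamma_s(f^Ta))+G^2}\ <\ e^{-R_1T}\prod_{i\le\nu}\sigma_i(Df^\tau(a)).\tag{6}$$

For $i\le\nu$ we have $\ln G\le s\lambda_i$. By the Lemma and the invariance of $\mu$, the logarithm of the left side is $s\Lambda_\nu+o(s)$ in probability as $G\to\infty$. That of the right side is $s\Lambda_\nu+T(\Lambda_\nu-R_1)+o(s)$. Since $T\ge\theta s$, it follows that $\mu(\mathcal O)\to1$.

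For large $G$, choose an open set $\mathcal O'$ with compact closure in $\mathcal O$ and $\mu(\mathcal O')>1-c$. For a time $t\ge1$, put $a=f(x_{t-1})$. The law of $a$ tends to $\mu$. So for $\delta<\delta_0(G)$ we have $\Pr(a\in\mathcal O')\ge1-c$, and on this event

$$\Big|x_{t+\tau}-f^\tau(a)-\delta\sum_{j=0}^\tau Df^{\tau-j}(f^ja)\,\xi_{t+j}\Big|\le\delta .\tag{7}$$

Suppose also that $|\hat x_{t+\tau}-x_{t+\tau}|\le G\delta$. By (7), $Df^\tau(a)\xi_t$ equals a vector determined by $(a,\xi_{t+1},\dots,\xi_{t+T-1},\hat x_{t+\tau})$, plus an error of the form

$$\sum_{j=0}^sA_jv_j+2Gv,\qquad|v_j|,|v|\le1 .$$

Here the $A_j$ are the matrices that define $\Gamma_s(f^Ta)$. Applying the Cauchy–Schwarz inequality to the support function shows that the error lies in the ellipsoid

$$\mathcal E=\sqrt{s+5}\,\big(\Gamma_s(f^Ta)+G^2I\big)^{1/2}\,\mathbb B ,$$

where $\mathbb B$ is the unit ball.

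Thus $\xi_t$ lies in a set $\mathcal L\subset\mathbb B$ determined by the same data. To bound its volume, project onto the $\nu$ leading left singular directions of $Df^\tau(a)$. The semi-axes of the projection of $\mathcal E$ are at most the $\nu$ largest semi-axes of $\mathcal E$. Pulling back to the leading right singular directions divides volume by $\prod_{i\le\nu}\sigma_i$. The other $m-\nu$ coordinates of $\xi_t$ lie in $[-1,1]$. By (6),

$$\operatorname{vol}\mathcal L<e^{-R_1T}.\tag{8}$$

We set $\mathcal L=\varnothing$ when $a\notin\mathcal O'$.

*Step 2. A test channel.* For each empirical distribution $P$ of an input block of length $T$, choose $V_P$ with $I(P,V_P)\le R$ and $\mathrm{KL}(V_P\|W|P)\le E_{sp}(R)$. The test channel passes a block with distribution $P$ through $V_P$ letter by letter, and treats different blocks independently.

If there are $r_0$ input letters, there are at most $(T+1)^{r_0}$ such distributions. Conditioning on $P$ and using the concavity of mutual information bounds the capacity per block by

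$$C_T=TR+r_0\ln(T+1).$$

*Step 3. Failures are frequent on the test channel.* Fix $t_0\in\{1,\dots,T\}$ and $N$. Put $t_k=t_0+kT$, and $U_k=\xi_{t_k}$ for $0\le k<N$. Let $\mathcal G_k$ consist of $x_0$ and all noise samples except $U_k,\dots,U_{N-1}$. Let $Y$ be the output of the test channel for the scheme's inputs on the $N+H$ blocks starting at $t_0$. The chain rule gives

$$\sum_{k<N}I(U_k;Y\,|\,\mathcal G_k)=I(U_0,\dots,U_{N-1};Y\,|\,\mathcal G_0)\le(N+H)C_T.\tag{9}$$

In the $k$th experiment, the decoder receives outputs of $W$ before time $t_k$, followed by the next $H$ blocks of $Y$. This is enough for it to produce $\hat x=\hat x_{t_k+\tau}$. Let $\pi_k$ be its failure probability. The inputs before $t_k$ are functions of $\mathcal G_k$, and $U_k$ is independent of $\mathcal G_k$. Therefore

$$I(U_k;\mathcal G_k,\hat x)\le I(U_k;Y\,|\,\mathcal G_k).$$

The set $\mathcal L$ for $t=t_k$ is a function of $(\mathcal G_k,\hat x)$, and it contains $U_k$ with probability at least $1-c-\pi_k$. If $U_k$ were independent of $(\mathcal G_k,\hat x)$, this probability would be at most $\rho e^{-R_1T}$, by (8). Data processing for relative entropy yields

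$$I(U_k;\mathcal G_k,\hat x)\ge(1-c-\pi_k)(R_1T-\ln\rho)-\ln2 .$$

Insert this in (9) and let $N\to\infty$. For large $G$, and all $d$,

$$\liminf_{N\to\infty}\frac1N\sum_{k<N}\pi_k\ge1-c-\frac{C_T+\ln2}{R_1T-\ln\rho}\ge2c .$$

Let $\tilde\pi_k$ be the failure probability in the $k$th experiment conditional on the drive. Since $\pi_k\le c+\Pr(\tilde\pi_k>c)$,

$$\liminf_{N\to\infty}\frac1N\sum_{k<N}\Pr(\tilde\pi_k>c)\ge c.\tag{10}$$

*Step 4. Return to the true channel.* Fix a drive trajectory with $\tilde\pi_k>c$. There is no feedback, so the inputs are now fixed. The $k$th experiment differs from the true one in $HT$ outputs.

Under the experiment, the log-likelihood ratio of these outputs is a sum of $HT$ independent terms. Its mean is at most $HT\,E_{sp}(R)$, and each term has variance bounded by a constant depending only on $W$. By Chebyshev's inequality, for large $G$ it exceeds $HT(E_{sp}(R)+\theta)$ with probability at most $c/2$. Changing measure on the rest of the failure event gives, for large $G$,

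$$p_{t_k+\tau}\ge\tfrac c2\,e^{-HT(E_{sp}(R)+\theta)}>e^{-ED}.$$

Averaging (10) over the $T$ values of $t_0$ proves (i).

For (ii), take $\nu$ with $\lambda_\nu>0$ and $\Lambda_\nu=\Lambda$, and take $R=C$ and $V_P=W$. Then $\tilde\pi_k=p_{t_k+\tau}$, so (10) gives the claim for large $G$. Decreasing $G$ only increases $p_n$. ∎

## III. Reconstruction of Hyperbolic and Non-hyperbolic Drives

We now begin the proof of Theorem 1. This section converts the drive into a binary stream and shows how to rebuild the state from it. Section IV protects the stream against channel noise.

If $G\delta\ge\operatorname{diam}X$, a constant response in $X$ never fails, so assume $G\delta<\operatorname{diam}X$. Choose $\Lambda<R'<R<C$ and $\lambda'>\lambda_1$ such that

$$E':=\frac{\lambda_1}{\lambda'}E_r(R)>E .$$

Put $\Delta=(R-R')/2$, $\varepsilon=(\lambda'-\lambda_1)/3$ and $c_m=m\ln(6\sqrt m)+\ln2$. Fix $T\ge(\ln2)/\Delta$ so large that

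$$\int(\varphi_T+c_m-R'T)^+d\mu<\eta\Delta T,\qquad\int\big(\ln^+\|Df^T\|-(\lambda_1+\varepsilon)T\big)^+d\mu<\eta\varepsilon T.\tag{11}$$

The scheme restarts every $MT$ steps, where $M$ will be chosen last. We describe one period.

**Synchronization scheme.** Let $r=L^T\delta$. Over at most $T$ steps, the noise moves an orbit by at most $r$. Let $z_k$ be the point nearest to $x_{kT}$ in the cubic lattice of spacing $2r/\sqrt m$, so that $|z_k-x_{kT}|\le r$.

Then $z_{k+1}$ belongs to the list of lattice points within $2r$ of $f^T(z_k+r\mathbb B)$. Message $k+1$ is its index in this list, written with the smallest sufficient fixed number of bits. Its length is thus determined by $z_k$. Message $0$ is the index of $z_0$ among the lattice points within $r$ of $X$. Let $\ell_k$ be the length of message $k$ in nats.

Suppose $x=x_{kT}$ lies in a given compact set disjoint from $S_T$, and $\delta$ is small. Then

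$$f^T(z_k+r\mathbb B)\subset f^T(x)+2r\,Df^T(x)\mathbb B+r\mathbb B .$$

The lattice cubes centred at the listed points therefore fit in a box with half-sides $(2\sigma_i+4)r\le6r\max(1,\sigma_i)$, where $\sigma_i=\sigma_i(Df^T(x))$. Comparing volumes gives

$$\ell_{k+1}\le c_m+\varphi_T(x_{kT}).\tag{12}$$

For every $x$, the Lipschitz bound gives $\ell_{k+1}\le c_m+mT\ln L$. The function $\varphi_T$ is bounded, and continuous off the null set $S_T$. Hence (11), (12) and $\mu_\delta\to\mu$ imply, for small $\delta$,

$$\mathbb E(\ell_k-R'T)^+\le\eta\Delta T\qquad(k\ge1).\tag{13}$$

At time $kT$, message $k$ enters a first-in, first-out buffer. Slot $k$, which consists of the times $kT,\dots,kT+T-1$, then removes $\lfloor RT/\ln2\rfloor$ bits, padding with zeros if necessary. This amounts to $b$ nats, with $(R'+\Delta)T\le b\le RT$. The stream can be parsed, because each message determines the length of the next.

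Call a slot *late* if the buffer is nonempty after it. Over a maximal run of $j$ late slots, the arriving messages have total length greater than $jb$. So there are at most $\sum_k(\ell_k-R'T)^+/(\Delta T)$ late slots. By (13), their expected fraction is at most

$$\eta+\frac{\ell_0}{M\Delta T}.\tag{14}$$

If slot $k$ is not late, the contents of slots $0,\dots,k$ determine $z_k$.

**Reconstruction algorithm.** Put

$$J=\Big\lfloor\frac{\ln G}{\lambda'T}\Big\rfloor,\qquad k=\lfloor n/T\rfloor-J,$$

and take $G$ large enough that $J\ge1$. The response recovers $z_k$ and runs its own copy of the map:

$$\hat x_n=f^{\,n-kT}(z_k).\tag{15}$$

Let $\kappa(x)$ be $\ln^+$ of the Lipschitz constant of $f^T$ on $x+\varepsilon_0\mathbb B$. We have $\kappa\le T\ln L$. As $\varepsilon_0\to0$, $\kappa$ tends to $\ln^+\|Df^T\|$ uniformly on compact sets disjoint from $S_T$. By (11), we can fix $\varepsilon_0$ so that, for small $\delta$,

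$$\int(\kappa-(\lambda_1+\varepsilon)T)^+d\mu_\delta\le\eta\varepsilon T.$$

By stationarity and Markov's inequality, with probability at least $1-\eta$,

$$\sum_{i<J}\kappa(x_{(k+i)T})\le(\lambda_1+2\varepsilon)JT\le(1-\varepsilon/\lambda')\ln G.\tag{16}$$

The errors $e_i=|f^{iT}(z_k)-x_{(k+i)T}|$ satisfy $e_0\le r$. As long as $e_i\le\varepsilon_0$, they also satisfy $e_{i+1}\le e^{\kappa(x_{(k+i)T})}e_i+r$. On the event (16), induction gives

$$e_i\le(J+1)L^TG^{1-\varepsilon/\lambda'}\delta\qquad(i\le J).$$

The induction is legitimate because $G\delta<\operatorname{diam}X$, so this bound is below $\varepsilon_0$ once $G$ exceeds a constant independent of $\delta$. Including the last incomplete block, for large $G$,

$$|\hat x_n-x_n|\le L^Te_J+r\le(J+2)L^{2T}G^{1-\varepsilon/\lambda'}\delta\le G\delta.\tag{17}$$

## IV. Synchronization in the Presence of Channel Noise

**Channel code.** Let $P$ be an input distribution attaining $E_r(R)$. To every finite sequence of slot contents, attach $T$ letters drawn independently from $P$. In each slot, the encoder sends the letters attached to the sequence so far. At time $n+d$, the decoder uses the first $k^*=\lfloor(n+d)/T\rfloor$ slots and selects a path of maximum likelihood in this tree.

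At most $e^{RTi}$ paths leave the true one at slot $k^*-i$. On the last $i$ slots, the letters of each such path are independent of the true letters and of the outputs. Gallager's random coding bound [18, Sec. 5.6] uses only this independence. It shows that one of these paths is at least as likely as the true path with probability at most $e^{-iTE_r(R)}$. Summing over $i\ge k^*-k$,

$$\Pr(\text{error in slots }0,\dots,k)\le\frac{e^{-(k^*-k)TE_r(R)}}{1-e^{-TE_r(R)}}.\tag{18}$$

This holds for every drive trajectory, on average over the tree.

**End of the proof of Theorem 1.** Put $D=d+\lambda_1^{-1}\ln G$. For the index $k$ in (15),

$$(k^*-k)T\ge d+(J-1)T\ge\frac{\lambda_1}{\lambda'}D-2T .$$

So (18) is at most $K_1e^{-E'D}$, with $K_1$ independent of $G$, $d$ and $\delta$. By Markov's inequality, the decoding error probability given the tree and the drive exceeds $e^{-ED}$ with probability at most $K_1e^{-(E'-E)D}$. This is at most $\eta$ for $G\ge G_0$.

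Times with $k<0$ or $n+d\ge MT$ form a fraction at most $(JT+d)/(MT)$ of the period, and there the response may be arbitrary. Choose $M$ so that this fraction and the last term of (14) sum to at most $\eta$.

At any other time, (17) shows that $p_n\le e^{-ED}$ unless slot $k$ is late, (16) fails, or the decoding error probability exceeds $e^{-ED}$. By stationarity, the outage equals its average over one period. Its mean over the tree is therefore at most $4\eta$, and some fixed tree does at least as well. Replacing $\eta$ by $\eta/4$ completes the proof. ∎

This proof uses only stationarity, (A1), (A3) and $|\xi_n|\le1$. It therefore covers a model mismatch of order $\delta$. It also covers a deterministic drive with law $\mu$, for which $\delta$ is a free parameter. For SRB measures this proves the assertion of [2]: any precision is attainable above the entropy threshold, even at zero delay.

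**Hyperbolic case.** For uniformly hyperbolic drives, we can also control the exceptional trajectories. Define the exponent of the mean failure probability by

$$E_{\rm tot}=\sup_G\ \liminf_{d\to\infty}\Big[-\frac1d\ln\ \limsup_{\delta\to0}\ \inf_{\rm schemes}\bar p\Big].$$

**Theorem 3.** *Let $f$ be a $C^2$ diffeomorphism near $X$, and let $\mu$ be the SRB measure of a topologically mixing hyperbolic attractor. There is $a_0>0$, depending only on $f$, such that for every channel and all $0\le R_-<\Lambda<R<\min(C,\Lambda+1)$,*

$$\Big[\frac1{E_r(R)}+\frac1{a_0(R-\Lambda)}\Big]^{-1}\le E_{\rm tot}\le E_{sp}(R_-).\tag{19}$$

*In particular, let $\Lambda<\ln2$ and let the channel be binary symmetric with crossover probability $q$. Then, as $C\downarrow\Lambda$,*

$$E_{\rm tot}\sim\frac{(C-\Lambda)^2}{2\mathcal V},\qquad\mathcal V=q(1-q)\ln^2\frac{1-q}q.\tag{20}$$

When $X$ is a small trapping neighbourhood of such an attractor, the zero-noise limit is automatically its SRB measure [20].

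*Proof.* The upper bound follows from Theorem 2 and (4).

For the lower bound, let $\psi$ be the logarithm of the unstable Jacobian and $\psi_n$ its sum over $n$ steps. There is $K\ge1$ such that, on the attractor,

$$\varphi_n\le\psi_n+K,\qquad\int e^{\omega\psi_n}d\mu\le Ke^{n(\omega\Lambda+K\omega^2)}\quad(0\le\omega\le1).\tag{21}$$

The first inequality follows from uniform hyperbolicity. The second holds because $\mu$ is the Gibbs measure of $-\psi$, and the pressure of $(\omega-1)\psi$ is analytic in $\omega$, with value $0$ and slope $\Lambda$ at $\omega=0$ [21,22].

Put $g=R-\Lambda$. Use the encoder above with $T$ so large that $c_m+K+1+\ln2\le gT/2$. For small $\delta$, (12) now holds throughout $X$. Extend the drive stationarily to negative times, and define the bounded variables

$$\zeta_i=c_m+1+\varphi_T(x_{(i-1)T})-b .$$

For $i\ge1$ we have $\ell_i-b\le\zeta_i-1$. Hence, for $k\ge\ell_0$, the buffer content after slot $k$ is at most

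$$Z=\sup_{j\ge0}\ \sum_{i=k-j+1}^k\zeta_i .$$

First take $\delta=0$, with initial law $\mu$. A sum of $j$ consecutive $\zeta_i$ is at most $\psi_{jT}-jT(\Lambda+g/2)$, evaluated at the initial point. By (21) with $\omega=g/(4K)$, it reaches a value $v>0$ with probability at most $Ke^{-\omega v-jT\omega g/4}$. These probabilities sum over $j$ to at most $K_2e^{-\omega v}$.

As $\delta\to0$, the same bound holds in the upper limit for any finite range of $j$, by weak convergence. To exclude large $j$, divide the $\zeta_i$ into groups of $j_1$ terms, going backwards from $k$. Let $\chi_l$ be the positive part of $gT/4$ plus the mean of group $l$. The ergodic theorem gives $\mathbb E\chi_l\to0$ as $\delta\to0$ and then $j_1\to\infty$.

By the maximal ergodic inequality, all running averages of the $\chi_l$ are at most $gT/8$, except with probability at most $8\,\mathbb E\chi_1/(gT)$. When they are, a sum containing $l$ full groups is at most $j_1(\max|\zeta_i|-lgT/8)$. This is negative for $l$ beyond a fixed bound, so only a finite range of $j$ matters. Therefore

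$$\limsup_{\delta\to0}\Pr(Z\ge v)\le K_2e^{-\omega v}.\tag{22}$$

Now use (15) with $J=0$ and $G=2L^{2T}$. The response succeeds whenever $z_k$ is recovered. Fix $\theta\in(0,1)$ and put $w=\lceil\theta d/T\rceil$. If $Z<wb$, message $k$ has left the buffer by slot $k+w$, and $wb\ge\theta d\Lambda$. Apply (22) with $v=wb$ and (18) with $k+w$ in place of $k$. Taking $M$ large and choosing a good tree gives

$$E_{\rm tot}\ge\min\{\theta\omega\Lambda,\ (1-\theta)E_r(R)\}.$$

Optimizing over $\theta$ proves (19), with $a_0=\Lambda/(4K)$.

For the binary symmetric channel above its critical rate, $E(R)=\mathrm{KL}(q_R\|q)$, where $q_R\in[q,1/2]$ is the crossover probability that gives capacity $R$. Taylor expansion gives $E(R)\sim(C-R)^2/(2\mathcal V)$ near capacity. Taking $R=\Lambda+(C-\Lambda)^{3/2}$ and $R_-\uparrow\Lambda$ in (19) proves (20). ∎

Thus, close to the threshold, a very small mean failure probability $\bar p$ requires the delay

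$$d\approx\frac{2\mathcal V}{(C-\Lambda)^2}\ln\frac1{\bar p},$$

and this delay suffices. The leading term depends on the dynamics only through its entropy.

## V. Lozi and Hénon Maps

**Lozi map.** Take $\alpha=1.7$ and $\beta=0.5$, as in [2]. The singular set is $S=\{x'=0\}$. We check that no invariant probability measure charges it.

Along $S$, the coordinate $x'_n$ is a piecewise affine function of $x''_0$. Its slopes satisfy $v_0=0$, $v_1=1$ and

$$|v_{n+1}|\ge\alpha|v_n|-\beta|v_{n-1}|\ge1.2\,|v_n| .$$

So only countably many points of $S$ ever return to $S$. By Poincaré recurrence, an invariant measure charging $S$ has an atom there, and this atom is a periodic point.

On a periodic orbit,

$$17\,|x'_n|=7-10x'_{n+1}+5x'_{n-1}.$$

For fixed signs this is a linear system with a unique solution, because $17>10+5$. The solution is therefore rational. If some denominator were divisible by $5$, the equation would fail at an index where the power of $5$ in the denominator is largest. So we may reduce modulo $5$, obtaining $17|x'_n|\equiv7$. Hence $x'_n\ne0$, and no periodic orbit meets $S$.

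The slope inequality holds along any orbit avoiding $S$ and gives $\lambda_1\ge\ln1.2$. Also $\lambda_1+\lambda_2=\ln\beta<0$. Thus every ergodic zero-noise limit satisfies (A3) and has exactly one positive exponent, so the law (5) applies when $R_{cr}<\lambda_1<C$.

For illustration, take the numerical estimate of $0.7$ bit per sample for $\lambda_1$ from [2]. Then (5) exchanges one sample of delay for $4.2$ dB of precision, which is the slope observed in [2]. The channel used there, with inputs $\pm1$, Gaussian noise and hard decisions, is binary symmetric. Its capacity reaches $0.7$ bit at $q\approx0.053$, a signal-to-noise ratio of about $4.2$ dB, whereas the uncoded scheme of [2] needed about $7.5$ dB. The condition $R_{cr}<\Lambda$ holds up to about $8.7$ dB.

**Hénon map.** For $0<|\beta|<1$ there is at most one positive exponent. For Benedicks–Carleson parameters and a class of absolutely continuous noises, Benedicks and Viana [23] proved that $\mu_\delta$ converges to the SRB measure. Then (A3) holds, the threshold is the Kolmogorov entropy, and (5) applies when $R_{cr}<\Lambda<C$. The tangencies that obstruct reconstruction from the sign sequence in [2] change neither the threshold nor the exponent.

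At the classical parameters $(1.4,0.3)$, (A3) remains an assumption. The estimate in [2] puts $\Lambda$ near $0.6$ bit. In comparison, the worst-case criterion of [7] needs at least $0.94$ bit, the unstable exponent of the fixed point on the attractor, even on a noiseless channel.

## VI. Conclusion

A noisy chaotic drive can be tracked through a noisy channel, with an error of the order of its own noise, when the capacity exceeds the sum of the positive Lyapunov exponents. It cannot be tracked in this way when the capacity is smaller. Above the threshold, the optimal delay exponent is the reliability function of the channel evaluated at that sum, provided the sum exceeds the critical rate. With one positive exponent, precision and delay enter only through $d+\lambda_1^{-1}\ln G$.

Several cases are not settled. Below the critical rate our bounds differ, as the corresponding bounds for block codes do. With unequal positive exponents, the delay exponent is exact but the dependence on $G$ is only bounded. The exponent of the mean failure probability is determined only for hyperbolic attractors, to leading order at the threshold. Finally, we have not addressed the computational cost of decoding.
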